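\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\wt}{\widetilde}
\newcommand{\pd}{\partial}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Taut}{\mathrm{Taut}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hk}{\mathrm{Hk}}
\DeclareMathOperator{\Sym}{Sym}
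\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

\title{S-duality from Hecke modifications:\\ an $\CN=2$ geometric Langlands correspondence in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abedin and Niu described the Hecke action on coherent sheaves over the moduli space of $G$-bundles on a curve, in a formal neighbourhood of one bundle. This action comes from Kapustin's twist of $\CN=2$ gauge theory, and Kapustin predicted that superconformal theories give rise to an analogue of the geometric Langlands correspondence. We prove such a correspondence for $SL_r$ with $2r$ flavours, for every $r$ and every curve.

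Let $W$ be any vector bundle of rank $2r$. We compare the derived stacks of all maps $S\to W$ and of all maps $W\to Q$, where $S$ and $Q$ have rank $r$ and fixed determinants. No stability condition is imposed. We show that their categories of tautological perfect complexes are equivalent. The equivalence intertwines minuscule Hecke functors and turns the Wilson operator into an explicit Wilson--'t Hooft operator. It holds in families, and so gives a duality at every balanced source or sink of a quiver.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a smooth connected complex projective curve. In \cite{AN}, Abedin and Niu constructed a quantum groupoid describing the action of infinitesimal Hecke modifications on $\QCoh(\Bun_G(\Sigma))$ near a regularly stable bundle. They were motivated by the role of Hecke modifications in coherent versions of the geometric Langlands correspondence. Their setting is Kapustin's twist of $\CN=2$ gauge theory \cite{Kap}. Kapustin predicted that this setting has a Langlands correspondence of its own, once enough matter is added to make the theory superconformal. The basic family of such theories has gauge group $SL_r$ and $2r$ copies of the vector representation.

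In this paper we construct the correspondence for this family, globally on the moduli stack, and we determine how it acts on Wilson operators and on minuscule Hecke functors.

Fix integers $r,s\geq1$, a vector bundle $W$ of rank $r+s$ on $\Sigma$, and a line bundle $\Lambda$. Consider the derived stacks
\be
\begin{aligned}
\CS&=\{S\text{ a vector bundle of rank }r,\ \ S\to W,\ \ \det S\cong\Lambda\},\\
\CQ&=\{Q\text{ a vector bundle of rank }s,\ \ W\to Q,\ \ \det Q\cong\det W\otimes\Lambda^{-1}\}.
\end{aligned}
\ee
The bundles may be unstable and the maps are arbitrary. Thus $\CS$ and $\CQ$ contain the full moduli stacks of bundles as zero sections. They share the open substack $\CS\cap\CQ$ of short exact sequences $S\to W\to Q$, which can be empty.

The \emph{Wilson operators} on $\Perf(\CS)$ are the functors $\RG(\Sigma,S\otimes L)\otimes-$, where $L$ is a line bundle on $\Sigma$. The category $\Taut(\CS)$ of \emph{tautological complexes} is the smallest thick subcategory that contains $\CO$ and is stable under them. We define $\Taut(\CQ)$ in the same way. These categories generate all perfect complexes on every quasi-compact open substack (Proposition \ref{prop:generate}). The first result is the duality itself.

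\begin{Thm}\label{thm:main}
For $r\leq s$ there is a fully faithful exact functor
\be
\Phi\colon\Taut(\CS)\longrightarrow\Taut(\CQ)
\ee
with the following properties:
\begin{enumerate}
\item $\Phi(\CO)\cong\CO$, and $\Phi$ commutes with restriction to $\CS\cap\CQ$.
\item $\Phi$ is an equivalence if and only if $\rk W=2r$.
\item The same holds when $W$ and $\Lambda$ vary over a base in the sense of Section \ref{sec:stack}, and $\Phi$ commutes with base change.\hfill\qedsymbol
\end{enumerate}
\end{Thm}

Assume from now on in this introduction that $r=s$. Let $\CS'$ and $\CQ'$ be the stacks over $\Sigma$ whose fibres at $x$ are defined using $\Lambda(x)$ in place of $\Lambda$. We have Hecke correspondences
\be
\Hk_\CS=\{S\subset S'\to W,\ S'/S=\ell\otimes\CO_x\},\qquad
\Hk_\CQ=\{W\to Q'\subset Q,\ Q/Q'=\ell\otimes\CO_x\},
\ee
where $x\in\Sigma$ and $\ell$ is a line. They come with maps $p$ to $\Sigma\times\CS$, resp.\ $\Sigma\times\CQ$, and $q$ to $\CS'$, resp.\ $\CQ'$. Both maps $q$ are $\PP^{r-1}$-bundles. For $0\leq j<r$ define the minuscule Hecke functors
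\be\label{eq:Hj}
\sH^\CS_j(A)=q_*(p^*A\otimes\ell^{-j}\otimes\Omega_q^{r-1-j})[r-1-j],\qquad
\sH^\CQ_j(A)=q_*(p^*A\otimes\ell^{-j}\otimes\Omega_q^{j})[j].
\ee
Modifying $Q$ once in each direction gives the \emph{'t Hooft operator}
\be
\sT\colon\Perf(\CQ)\to\Perf(\Sigma\times\CQ),\qquad
\sT(A)=p_*\bigl(\ell^r\otimes q^*\sH^\CQ_{r-1}(A)\bigr).
\ee
The functor $q_*(-\otimes\Omega_q^{r-1})[r-1]$ is left adjoint to $q^*$, so there is a unit map $p^*A\to\ell^{r-1}\otimes q^*\sH^\CQ_{r-1}(A)$. Its product with $\cone(W\to Q)|_x\to\ell$ gives a map $\cone(W\to Q)\otimes A\to\sT(A)$. We write
\be\label{eq:D}
\sD(A)=\bigl[\,W\otimes A\longrightarrow Q\otimes A\longrightarrow\sT(A)\,\bigr]
\ee
for the resulting total complex, with $W\otimes A$ in degree zero. The second result says that $\Phi$ exchanges tensor operators with Hecke operators, as a Langlands correspondence should.

\begin{Thm}\label{thm:hecke}
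Let $\rk W=2r$. The functors above preserve tautological complexes, and for $A\in\Taut(\CS)$ there are natural isomorphisms:
\begin{enumerate}
\item $\Phi(\sH_j^\CS A)\cong\sH_j^\CQ(\Phi A)$ on $\CQ'$, for $0\leq j<r$;
\item $\Phi(S\otimes A)\cong\sD(\Phi A)$ on $\Sigma\times\CQ$.\hfill\qedsymbol
\end{enumerate}
\end{Thm}

Let $\sD_x$ be the restriction of $\sD$ to $x\in\Sigma$. Points of $\CS$ are spectral parameters for these operators.

\begin{Cor}\label{cor:eigen}
The symmetric monoidal category $\Taut(\CS)$ acts on $\Taut(\CQ)$, with $S|_x$ acting by $\sD_x$. For every point $(S_0\to W)$ of $\CS$ there is a nonzero $\CE\in\Ind\Taut(\CQ)$ such that $\sD_x(\CE)\cong S_0|_x\otimes\CE$ for all $x\in\Sigma$.\hfill\qedsymbol
\end{Cor}

Since $W$ may vary, the duality extends to quivers. Take a finite quiver with a rank $r_i\geq1$ at each vertex. Consider the derived stack of bundles $S_i$ of these ranks with maps along the arrows, where at each vertex either $\det S_i$ is fixed (a \emph{gauge} vertex) or $S_i$ itself is fixed. Its tautological complexes are generated from $\CO$ by the Wilson operators of all vertices.

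\begin{Cor}\label{cor:quiver}
Let the gauge vertex $i$ be a source with $\sum_{i\to j}r_j=2r_i$. Reverse the arrows at $i$ and replace $\det S_i$ by $(\det S_i)^{-1}\otimes\bigotimes_{i\to j}\det S_j$. Then the categories of tautological complexes on the two stacks are equivalent.\hfill\qedsymbol
\end{Cor}

For example, the rank condition holds at every vertex of an affine $ADE$ quiver whose rank vector is a multiple of the minimal imaginary root.

\begin{Rem}
Kapustin's own formulation concerns the moduli space of solutions of the vortex equations, which is a semistable quotient, and it involves the whole duality group. We work on the full stacks, as in \cite{AN}, and we construct the non-perturbative generator of that group. We do not prove that $\Phi$ descends to semistable quotients or that it extends to all perfect complexes. The other generator is the twist by the determinant of cohomology. It acts on $\Perf(\CS)$, but we do not assemble the two generators into an action on a single category.\hfill$\lozenge$
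\end{Rem}

\subsection{Mathematical motivation}

\subsubsection{Coherent Langlands correspondences}

Donagi and Pantev \cite{DP} conjectured an equivalence between coherent sheaves on Langlands dual stacks of Higgs bundles, exchanging Wilson and Hecke operators. These stacks are neither smooth nor quasi-compact, and the categories must be chosen with care. P\u{a}durariu and Toda \cite{PT25} proposed a precise form using weight conditions; see \cite{Tod26} for $GL_2$ over the locus of reduced spectral curves. Higgs bundles correspond to matter in the adjoint representation. Theorems \ref{thm:main} and \ref{thm:hecke} are a counterpart for matter in the vector representation, where there is no Hitchin fibration along which to take a Fourier--Mukai transform. Our categories are generated by the complexes that represent the Atiyah--Bott classes in \cite{TW}. The local Hecke categories with matter are studied in \cite{CW}, but we will not need them.

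\subsubsection{Windows and wall-crossing}

Both $\CS$ and $\CQ$ are open in a stack $\CM$ of exact triangles $S\to W\to Q$. We find one subcategory of $\Perf(\CM)$ that restricts isomorphically to both sides. This is the method of windows of \cite{HHP,Seg,HL15,BFK}, extended to derived stacks in \cite{HL20}.

Where the cohomology sheaf $H^1(S)$ is torsion, the passage from $\CS$ to $\CQ$ is a wall-crossing of Donaldson--Thomas/Pandharipande--Thomas type. There our weight condition is of a known kind: compare the magic windows of \cite{HLS}, Toda's treatment of the framed one-loop quiver \cite{Tod22}, and \cite{PT22}. These are the closest mathematical precedents known to us. Hecke functors on Quot schemes of curves are used in \cite{MN}.

The difficulty lies in the strata where $H^1(S)$ has positive rank. The zero section of $\CQ$ lies entirely in these strata, and weight estimates alone do not control them. We show that they contribute nothing to the cohomology of any tautological complex, because the determinant of their normal complex has small negative level on a stack of vector bundles. The vanishing used here is an elementary case of Teleman's Borel--Weil--Bott theory \cite{Tel}. The second new ingredient is a correction of the Wilson operator by a Hecke modification of complexes, which makes it preserve the window.

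\subsection{Physical motivation}

Kapustin's twist is topological along one surface and holomorphic along $\Sigma$. Reduction along $\Sigma$ gives a B-model on whose branes the line operators act \cite{Kap,Cos,AN}. For $SL_r$ with fundamental matter coupled to a flavour bundle $W$, the space of holomorphic fields is $\CS$.

The theory is superconformal when $\rk W=2r$, and it is then expected to be S-dual to itself \cite{SW,APS}. In Gaiotto's description \cite{Gai}, the duality exchanges the two simple punctures of a four-punctured sphere; its duality wall was studied in \cite{LeF}. One expects it to dualize the flavour bundle and to turn a Wilson line into a line with magnetic charge. Our results have this shape. The stack $\CQ$ is a stack of type $\CS$ for $W^\vee$, and $\sT$ has magnetic charge $(1,0,\dots,0,-1)$. Conformal invariance enters the proof as the equality of the widths of two windows. For $r\neq s$, Theorem \ref{thm:main} is an analogue over a curve of the duality of Hori and Tong \cite{HT}. No physical argument is used below.

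\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{sec:general} collects tools on weights and local cohomology and proves the vanishing at negative level.
\item Section \ref{sec:setup} introduces $\CM$, its stratification and its Hecke correspondences.
\item Section \ref{sec:window} proves the window theorem.
\item Section \ref{sec:duality} deduces the results stated above.
\end{itemize}

\section{Generalities about weights and local cohomology}\label{sec:general}

Stacks are derived Artin stacks, possibly higher, locally of finite presentation over $\C$ and with quasi-compact iterated diagonals. All functors are derived, and amplitude means cohomological Tor-amplitude. Every stack we use is quasi-smooth, that is, its tangent complex has amplitude $\leq1$. In particular, perfect complexes are locally bounded. We write $\RG_\Sigma$ and $\RHom_\Sigma$ for cohomology along the first factor of $\Sigma\times X$, and we often omit pullbacks.

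\subsection{Gradings and linear stacks}

Let $\ell$ be the line bundle of weight one on $B\Gm$.

\begin{Def}
A grading of a stack $Y$ is a morphism $\alpha\colon Y\times B\Gm\to Y$ whose restriction to $Y$ is identified with the identity. The weight components of $F\in\QCoh(Y)$ are defined by $\alpha^*F=\bigoplus_wF_w\boxtimes\ell^w$.\hfill$\lozenge$
\end{Def}

Then $F=\bigoplus_wF_w$. The identity of $\RG(Y,F)$ factors through $\RG(Y\times B\Gm,\alpha^*F)=\RG(Y,F_0)$, so
\be\label{eq:wtzero}
\RG(Y,F)=\RG(Y,F_0).
\ee
For $E\in\Perf(Y)$ of amplitude $\leq1$, let $\pi\colon\VV(E)\to Y$ be the stack of sections of $E$, and let $e$ be its zero section. The morphism $\pi$ is quasi-smooth and quasi-compact. It is affine if $E$ has amplitude in $[0,1]$. The second part of the next lemma is a simple case of the baric filtrations of \cite{HL20}.

\begin{Lem}\label{lem:linear}
The following statements hold.
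\begin{enumerate}
\item $\pi_*\CO=\bigoplus_{j\geq0}\Sym^jE^\vee$.
\item Let $Y$ be graded and let $E$ have negative weights. Let $G\in\Perf(\VV(E))$, and assume that $e^*G$ has weights in $[a,b]$. Then $\pi_*G$ has weights $\geq a$. Moreover, there is a functorial filtration $0=G_{\leq a-1}\to\dots\to G_{\leq b}=G$ with cones $\pi^*(e^*G)_w$, which restricts along $e$ to the filtration by weights.
\end{enumerate}
\end{Lem}

\begin{proof}
For 1.\ we may replace $(Y,E)$ by $(Y\times B\Gm,E\boxtimes\ell^{-1})$, so assume throughout that $E$ has negative weights. We claim that $\bigoplus_j\Sym^jE^\vee\to\pi_*\CO$ is an isomorphism, that $\pi_*G\to e^*G$ is an isomorphism in weights $\leq a$, and that $e^*G=0$ implies $G=0$.

By smooth base change we may work over $U\times B\Gm$, where $U$ is an affine chart on which each $E_w$ is built from finitely many free modules. If $E$ has amplitude in $[0,1]$, then $\VV(E)=\Spec\Sym E^\vee$ with generators of positive weight, and the claims follow from the graded Nakayama lemma.

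In general, let $E^+\to E$ be the stupid truncation in degrees $\geq0$, with \v Cech nerve $E^+_\bullet$. Then $\VV(E^+)\to\VV(E)$ is a smooth cover with nerve $\VV(E^+_\bullet)$. The lower bound of the amplitude of each $E^+_n$ is larger than that of $E$, so the claims hold for these terms by induction. Totalizing in each weight proves them for $E$. For the first claim we use here that only finitely many $j$ contribute to a given weight, and that $\Sym^j$ commutes with geometric realizations.

Now put $G_{\leq a}=\pi^*(\pi_*G)_a$. The cone of $G_{\leq a}\to G$ has weights in $[a+1,b]$ along $e$, and we repeat the construction.
\end{proof}

If $E$ has positive weights, there is a filtration with the same cones in the opposite order.

\subsection{Local cohomology and projectivizations}

We use the filtration of local cohomology by derived infinitesimal neighbourhoods.

\begin{Thm}[{\cite[Vol.~II, Chapter 9]{GR}, \cite[Section 1]{HL20}}]\label{thm:loccoh}
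Let $i\colon Z\to X$ be a closed immersion of quasi-smooth stacks, with normal complex $N=T_{Z/X}[1]$, and let $F\in\Perf(X)$. There is a sequence $0=C_{-1}\to C_0\to C_1\to\dots\to\RG_Z(X,F)$, compatible with restriction to open substacks, such that
\be\label{eq:gr}
\cone(C_{j-1}\to C_j)=\RG(Z,i^*F\otimes\Sym^jN\otimes\det N)[-\rk N].
\ee
If $Z$ is quasi-compact, then $\colim_j C_j=\RG_Z(X,F)$.\hfill\qedsymbol
\end{Thm}

Here $C_j=\RHom(\CO_{Z^{(j)}},F)$, where $Z^{(j)}$ is the $j$-th neighbourhood, and $i^!\CO_X=\det N[-\rk N]$ because both stacks are quasi-smooth. The neighbourhoods commute with smooth base change, so the statement for sheaves passes from schemes to stacks. Quasi-compactness is only used to commute $\RG$ with a filtered colimit that is uniformly bounded below.

\begin{Thm}[\cite{Jia}]\label{thm:serre}
Let $E\in\Perf(X)$ have amplitude in $[-1,0]$ and rank $\rho\leq0$. The stack $p\colon\PP(E)\to X$ of invertible quotients $E\to\ell$ is proper and quasi-smooth over $X$. For $j\in\mathbb Z$ there is an exact triangle
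\be
\Sym^jE\longrightarrow p_*\ell^j\longrightarrow(\Sym^{-j-\rho}E\otimes\det E)^\vee[1-\rho],
\ee
where negative symmetric powers are zero.\hfill\qedsymbol
\end{Thm}

\subsection{Vanishing at negative level}

A \emph{tensor subcategory} $\CA\subseteq\Perf(X)$ is a thick subcategory that contains $\CO$ and is closed under tensor products. Let $\CA_\Sigma\subseteq\Perf(\Sigma\times X)$ be the thick subcategory generated by the objects $L\boxtimes A$, with $L$ a line bundle and $A\in\CA$. It is again a tensor subcategory.

\begin{Lem}\label{lem:diag}
A perfect complex $E$ on $\Sigma\times X$ lies in $\CA_\Sigma$ if and only if $\RG_\Sigma(E\otimes L)\in\CA$ for all line bundles $L$ on $\Sigma$.
\end{Lem}

\begin{proof}
One direction is clear. For the other, $E$ is the convolution of $\CO_\Delta$ with $E$, and $\CO_\Delta$ lies in the thick subcategory of $\Perf(\Sigma^2)$ generated by external products of line bundles.
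\end{proof}

\begin{Prop}\label{prop:level}
Let $D$ be a stack, $M$ a line bundle on $\Sigma\times D$, and $T$ a perfect complex of rank $k$ on $\Sigma\times D$. Let $Y\to D$ be the stack of vector bundles $K$ of rank $n$ with $\det K\cong M$. Let $G$ lie in the tensor subcategory generated by $\Perf(D)$ and all $\RG_\Sigma(K\otimes L)$ and $\RG_\Sigma(K^\vee\otimes L)$. If $0<k<n$, then
\be
\RG\bigl(Y,G\otimes\det\RHom_\Sigma(K,T)\bigr)=0.
\ee
\end{Prop}

\begin{proof}
We may assume that $G=G_0\otimes\bigotimes_{i=1}^m\RG_\Sigma(K_i\otimes L_i)$, with $G_0\in\Perf(D)$ and $K_i\in\{K,K^\vee\}$. Choose distinct points $x_0,\dots,x_m$ of $\Sigma$. The open sets $(\Sigma\setminus x_i)^m$ cover $\Sigma^m$. By the K\"unneth formula and the \v Cech complex, $G$ is a finite extension of shifts of quasi-coherent complexes
\be
G_U=G_0\otimes\bigotimes_{i=1}^m\RG(U,K_i\otimes L_i),
\ee
where $U\subset\Sigma$ is open and misses some point $x$. It suffices to treat $G_U$.

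Let $Y^+$ be defined as $Y$, with $M(x)$ in place of $M$. The stack of inclusions $K\subset K^+$ with quotient $\ell\otimes\CO_x$ is a $\PP^{n-1}$-bundle over both $Y$ and $Y^+$. Pulling back from $Y$ does not change cohomology. The pullback of $G_U$ comes from $Y^+$, since $K=K^+$ over $U$. Also $\RHom_\Sigma(\ell\otimes\CO_x,T)\cong\ell^{-1}\otimes T|_x[-1]$, so
\be
\det\RHom_\Sigma(K,T)\cong\det\RHom_\Sigma(K^+,T)\otimes\det(T|_x)\otimes\ell^{-k}.
\ee
On the fibres over $Y^+$ we have $\ell=\CO(1)$. Since $\CO(-k)$ has no cohomology on $\PP^{n-1}$, the pushforward to $Y^+$ vanishes.
\end{proof}

\section{Setup}\label{sec:setup}

\subsection{The stack of triangles}\label{sec:stack}

A \emph{base} is a nonempty quasi-smooth stack $B$ with a tensor subcategory $\CC\subseteq\Perf(B)$ closed under duals. A morphism of bases is a morphism of stacks whose pullback respects these subcategories. We fix a base, a vector bundle $W\in\CC_\Sigma$ of rank $r+s$, and a line bundle $\Lambda\in\CC_\Sigma$. For $B=\Spec\C$ this is the situation of the introduction. We do not assume $r\leq s$ before Section \ref{sec:duality}.

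\begin{Def}
The stack $\CM\to B$ classifies perfect complexes $S$ on $\Sigma$ of rank $r$ and amplitude in $[0,1]$, with a map $S\to W$ and an isomorphism $\det S\cong\Lambda$. We put $Q=\cone(S\to W)$.\hfill$\lozenge$
\end{Def}

This is a stack by \cite{TV}, with the determinant of \cite{STV}. It is quasi-smooth, because $\RHom_\Sigma(S,S)[1]$ and $\RHom_\Sigma(S,W)$ have amplitude $\leq1$ and the Picard stack of $\Sigma$ is smooth. The condition on $S$ is equivalent to $Q$ having amplitude in $[-1,0]$. Hence $\CS$ and $\CQ$ are the open substacks of $\CM$ where $S$, resp.\ $Q$, is a vector bundle. Passing to the dual triangle gives an isomorphism
\be\label{eq:sym}
\CM(r,W,\Lambda)\cong\CM(s,W^\vee,\Lambda\otimes\det W^{-1}),\qquad
(S\to W)\mapsto(Q^\vee\to W^\vee),
\ee
which exchanges the two open substacks.

For $X\in\{\CM,\CS,\CQ\}$, let $\Taut(X)$ be the tensor subcategory generated by $\CC$ and all $\RG_\Sigma(S\otimes L)$ and $\RG_\Sigma(S^\vee\otimes L)$. By Lemma \ref{lem:diag}, it is the smallest tensor subcategory $\CA$ that contains $\CC$ and satisfies $S,S^\vee\in\CA_\Sigma$. This description has the following consequences.
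\begin{itemize}
\item $\Taut(X)$ is closed under duals, and $Q$ may replace $S$ in its definition.
\item Over the base $(\Sigma\times B,\CC_\Sigma)$ we have $\Taut(\Sigma\times X)=\Taut(X)_\Sigma$.
\item On $\CS$ the generators $\RG_\Sigma(S^\vee\otimes L)$ can be omitted, since $S^\vee$ is a summand of $S^{\otimes(r-1)}\otimes\Lambda^{-1}$. The same holds for $Q^\vee$ on $\CQ$. So we recover the definition in the introduction.
\end{itemize}

\begin{Prop}\label{prop:generate}
Let $B=\Spec\C$ and let $U\subseteq\CS$ be a quasi-compact open substack. Then the restrictions of tautological complexes generate $\Perf(U)$ as a thick subcategory. The same holds for $\CQ$.
\end{Prop}

\begin{proof}
The stack $U$ is quasi-affine over a quasi-compact open substack $U_0$ of the stack of bundles with determinant $\Lambda$. For $\deg L_2\gg\deg L_1\gg0$, the complexes $V_i=\RG_\Sigma(S\otimes L_i)$ are vector bundles on $U_0$. The frame bundle of $V_1$ is a $\Gm$-torsor over a locally closed subscheme of a Quot scheme, on which $\det V_2$ is ample. Therefore $(V_1,V_2)$ defines a quasi-affine morphism from $U$ to $BGL_{n_1}\times BGL_{n_2}$. The pullbacks of representations are then compact generators of $\QCoh(U)$, whose compact objects are the perfect complexes \cite[Section 3]{BFN}. These pullbacks are sums of restrictions of Schur functors in $V_1$, $V_2$ and their duals, or summands of such.
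\end{proof}

\subsection{The stratification}\label{sec:strata}

At a geometric point of $\CM$, the sheaf $H^0(S)$ is locally free, while $H^1(S)$ is an arbitrary coherent sheaf. Let $(k,m)$ be the rank and degree of $H^1(S)$. This top cohomology sheaf commutes with base change. Hence $(k,m)$ is upper semicontinuous for the lexicographic order, and $\CS$ is the locus where $(k,m)=(0,0)$.

Let $Z_{k,m}$ classify points of $\CM$ together with an exact triangle
\be\label{eq:KT}
K\longrightarrow S\longrightarrow T[-1],
\ee
where $K$ is a vector bundle of rank $r+k$ and $T$ is a flat family of coherent sheaves of rank $k$ and degree $m$. Let $Y_{k,m}$ classify such pairs $(K,T)$ with $\det K\cong\Lambda\otimes\det T$. It is smooth over $B$.

\begin{Lem}\label{lem:strata}
The following statements hold.
\begin{enumerate}
\item $Z_{k,m}\to\CM$ is a locally closed immersion onto the locus with invariants $(k,m)$. Its normal complex is $N=\RHom_\Sigma(K,T)$.
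\item Let $Y'_{k,m}=\VV(\RHom_\Sigma(K,W))$ over $Y_{k,m}$. Then $Z_{k,m}=\VV\bigl(\RHom_\Sigma(T,\cone(K\to W))[1]\bigr)$ over $Y'_{k,m}$. In particular, $Z_{k,m}$ is quasi-smooth.
\end{enumerate}
\end{Lem}

\begin{proof}
Over a classical test scheme, \eqref{eq:KT} must be the truncation triangle of $S$. It exists exactly when $H^1(S)$ is flat with invariants $(k,m)$. So on classical truncations our morphism is a stratum of the flattening stratification \cite[Lecture 8]{Mum}, and it is therefore a locally closed immersion. Deformations of \eqref{eq:KT} are governed by the filtered endomorphisms of $S$, whose cone in $\RHom_\Sigma(S,S)$ is $\RHom_\Sigma(K,T[-1])$. The map to $W$ and the determinant are added to both stacks by the same base change. This proves 1.

Given $K\to W$, a factorization $K\to S\to W$ with $\cone(K\to S)=T[-1]$ is the same as a map $T[-1]\to\cone(K\to W)$; one recovers $S$ as the pullback of $W$. This proves 2.
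\end{proof}

\subsection{Hecke modifications of complexes}\label{sec:hk}

Let $x$ denote the variable point of $\Sigma$. Let $\CM'\supseteq\CS',\CQ'$ be the stacks attached to $W$ and $\Lambda(x)$ over the base $\Sigma\times B$, with universal triangle $S'\to W\to Q'$. The complex $\ell\otimes\CO_x[-1]$ has amplitude in $[0,1]$ and determinant $\CO(-x)$. Hence there is a morphism
\be
\sigma\colon\CM'\times B\Gm\longrightarrow\CM,\qquad S=S'\oplus\ell\otimes\CO_x[-1],\qquad Q=Q'\oplus\ell\otimes\CO_x,
\ee
where the new summand maps to $W$ by zero. Define $\pd_i\colon\Perf(\CM)\to\Perf(\CM')$ by $\sigma^*A=\bigoplus_i\pd_iA\boxtimes\ell^i$.

Allowing extensions in place of direct sums gives two linear stacks over $\CM'\times B\Gm$:
\be
\begin{aligned}
P_+&=\VV\bigl(\RHom_\Sigma(\ell\otimes\CO_x,Q')[1]\bigr),&&\text{classifying triangles }S'\to S\to\ell\otimes\CO_x[-1],\\
P_-&=\VV\bigl(\RHom_\Sigma(S',\ell\otimes\CO_x)\bigr),&&\text{classifying triangles }S\to S'\to\ell\otimes\CO_x.
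\end{aligned}
\ee
In both cases $S$ and $S'$ map compatibly to $W$. The two complexes defining them have weights $-1$ and $1$. We have maps $p\colon P_\pm\to\Sigma\times\CM$ and $q\colon P_\pm\to\CM'$, and $p$ induces $\sigma$ on the zero sections.

\begin{Lem}\label{lem:hk}
The following statements hold.
\begin{enumerate}
\item $P_+=\PP(S|_x[1])$ over $\Sigma\times\CM$. It is empty over $\Sigma\times\CS$.
\item The functors $\pd_i$ preserve tautological complexes. So do the functors $p_*(\ell^j\otimes q^*-)$ defined by $P_+$.
\item $\Hk_\CS$ is the complement of the zero section in $P_-|_{\CS'}$. Likewise $\Hk_\CQ$ is the complement of the zero section in $P_+|_{\CQ'}$, and it is the whole preimage of $\Sigma\times\CQ$ in $P_+$. On the fibres of $q$ we have $\ell=\CO(1)$ for $\Hk_\CS$ and $\ell=\CO(-1)$ for $\Hk_\CQ$.
\end{enumerate}
\end{Lem}

\begin{proof}
A map $S\to\ell\otimes\CO_x[-1]$ is the same as a map $S|_x[1]\to\ell$. The fibre of the former has amplitude in $[0,1]$ exactly when the latter is surjective on $H^0$. This proves 1.

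The pullbacks under $\sigma$ of the generators of $\Taut(\CM)$ are finite sums of tautological complexes times powers of $\ell$. This gives the assertion on $\pd_i$. By the defining triangle of $P_+$, the category $q^*\Taut(\CM')$ lies in the thick subcategory generated by all $\ell^j\otimes p^*\Taut(\Sigma\times\CM)$. Each $p_*\ell^j$ is tautological by Theorem \ref{thm:serre}, because symmetric powers are summands of tensor powers and $\det S=\Lambda$. The projection formula gives 2.

For 3., the assertion on $\Hk_\CS$ is immediate. On $P_+$ we have a triangle $Q'\to Q\to\ell\otimes\CO_x$. If $Q$ is a vector bundle, then $H^1(Q')=0$ forces the second map to be surjective, so $Q'$ is a vector bundle. If $Q'$ is a vector bundle, then $Q$ is one exactly when the extension class $\ell\to Q'(x)|_x$ is nonzero.
\end{proof}

\section{The window theorem}\label{sec:window}

\subsection{Defining the window}

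An \emph{elementary point} of $\CM$ is a morphism $B\Gm\to\CM$ obtained by restricting $\sigma$ to a $\C$-point of $\CM'$. In other words, it is a complex $S_0\oplus\lambda\otimes\CO_y[-1]$, where $\lambda$ is the character of weight one, $\Gm$ acts trivially on $S_0$, and the second summand maps to $W$ by zero.

\begin{Def}
For an interval $I$ of integers, the window $\WW_I(\CM)\subseteq\Taut(\CM)$ consists of the tautological complexes whose weights at every elementary point lie in $I$. Equivalently, $\pd_iA=0$ for $i\notin I$.\hfill$\lozenge$
\end{Def}

Windows are thick subcategories. They are preserved by base change, by tensoring with $\CC$, and by $\RG_\Sigma\colon\Taut(\Sigma\times\CM)\to\Taut(\CM)$. Moreover,
\be\label{eq:pdwindow}
\pd_i\WW_I(\CM)\subseteq\WW_I(\CM').
\ee
Indeed, the fibre of $\pd_iA$ at $S_0\oplus\lambda\otimes\CO_y[-1]$ is a summand of the fibre of $A$ at the elementary point $(S_0\oplus\CO_x[-1])\oplus\lambda\otimes\CO_y[-1]$.

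\begin{Thm}\label{thm:window}
Let $I=[a,b]$ consist of $r$ consecutive integers and contain $0$. Then restriction $\WW_I(\CM)\to\Taut(\CS)$ is an equivalence.
\end{Thm}

The proof occupies the rest of this section.

\subsection{Full faithfulness}

\begin{Prop}\label{prop:ff}
Let $F\in\Taut(\CM)$ have weights $\geq1-r$ at every elementary point. Then $\RG(\CM,F)\to\RG(\CS,F)$ is an isomorphism.
\end{Prop}

\begin{proof}
By descent we may assume that $B$ is affine and connected, with $\CC=\Perf(B)$.

\medskip\noindent\emph{Step 1: reduction to one stratum.} Fix $x_0\in\Sigma$. For $c\geq0$, let $\CM_c\subseteq\CM$ be the open substack where $H^2(\Sigma,S(cx_0))=0$. These substacks increase with $c$, cover $\CM$ and contain $\CS$. It suffices to prove $\RG(\CM_c,F)=\RG(\CS,F)$ for each $c$.

On $Z_{k,m}$ the condition reads $H^1(\Sigma,T(cx_0))=0$. It involves $T$ only, and by Riemann--Roch it bounds $m$ from below for each $k$. Thus the pairs $(k,m)$ occurring in $\CM_c$ form a well-ordered set. Cohomology takes increasing unions of open substacks to limits. By transfinite induction it is therefore enough to show that
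\be\label{eq:goal}
\RG_Z(X,F)=0\qquad\text{for }(k,m)\neq(0,0),
\ee
where $X\subseteq\CM_c$ is the open substack with invariants $\leq(k,m)$, and $Z=Z_{k,m}\cap\CM_c$ is closed in $X$. Let $Z\to Y'\to Y$ be the linear stacks of Lemma \ref{lem:strata}, with the same open condition imposed on $T$. We apply Theorem \ref{thm:loccoh}.

\medskip\noindent\emph{Step 2: torsion strata.} Let $k=0$ and $m>0$. Grade $Y'$ by $T\mapsto T\otimes\ell$, which does not change $\det T$. Then $Z\to Y'$ is the linear stack of a complex of weight $-1$, and its zero section $e$ is given by $S=K\oplus T[-1]$.

We claim that $e^*F$ has weights $\geq m(1-r)$. At a point with $T=\bigoplus_{i=1}^m\CO_{x_i}$, the grading acts through the diagonal of $\Gm^m$. Each factor of $\Gm^m$ defines an elementary point, so the claim holds there. Any $T$ specializes to its semisimplification by the Rees construction. The divisor of $T$ is constant in this family, and hence so is $\det T$, so the specialization takes place in $Y'$. The weight components of $e^*F$ have closed supports, and the claim follows.

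The complex $N$ has weight $1$ and rank $rm$. So $F\otimes\Sym^jN\otimes\det N$ has weights $\geq m+j>0$ along $e$. By Lemma \ref{lem:linear}.2 and \eqref{eq:wtzero}, all terms \eqref{eq:gr} vanish over every open substack of $Y'$. Hence the local cohomology vanishes over every quasi-compact open substack of $Y'$. Taking the limit gives \eqref{eq:goal}.

\medskip\noindent\emph{Step 3: strata of positive rank.} Let $k>0$. Here we use only that $F$ is tautological. Grade $Y$ by
\be
(K,T)\longmapsto(K\otimes\ell^{k},\,T\otimes\ell^{r+k}),
\ee
which does not change $\det K\otimes\det T^{-1}$. Let $\CA\subseteq\Perf(Y)$ be the smallest tensor subcategory that contains $\Perf(B)$ and satisfies $K,K^\vee,T,T^\vee\in\CA_\Sigma$. Every object of $\CA$ has finitely many weights. The complexes
\be
\RHom_\Sigma(K,W),\quad\RHom_\Sigma(T,W),\quad\RHom_\Sigma(T,K),\quad N
\ee
lie in $\CA$ and have weights $-k$, $-r-k$, $-r$ and $r$.

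Let $\pi\colon Z\to Y$ be the projection. Apply Lemma \ref{lem:linear}.1 to $Z\to Y'$ and to the affine morphism $Y'\to Y$. It shows that $\pi_*\CO_Z$ has weights $\geq0$. Each weight component is a finite extension of products of symmetric powers of shifted duals of the first three complexes above, so it lies in $\CA$.

By \eqref{eq:KT}, $F|_Z$ lies in the thick subcategory generated by $\pi^*G$ for some $G\in\CA$. Let $G_j$ be the component of weight $-r\rk N$ of $G\otimes\Sym^jN\otimes\pi_*\CO_Z$. Then $G_j\in\CA$, and there is a $j_0$ such that $G_j=0$ for $j>j_0$. For every open substack $Y_0\subseteq Y$, equation \eqref{eq:wtzero} gives
\be\label{eq:Gj}
\RG\bigl(\pi^{-1}Y_0,\pi^*(G\otimes\Sym^jN\otimes\det N)\bigr)=\RG(Y_0,G_j\otimes\det N).
\ee
Thus the terms \eqref{eq:gr} with $j>j_0$ vanish over every $Y_0$. So $C_{j_0}$ computes the local cohomology over every quasi-compact $Y_0$. Since $j_0$ does not depend on $Y_0$, passing to the limit gives $C_{j_0}=\RG_Z(X,F)$.

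Finally, $N=\RHom_\Sigma(K,T)$ with $0<\rk T<\rk K$, and no open condition has been imposed on $K$. By Proposition \ref{prop:level}, the right hand side of \eqref{eq:Gj} vanishes for $Y_0=Y$ and every $j$. Hence $C_{j_0}=0$.
\end{proof}

\subsection{Lifting the Wilson operator}

Tensoring with $S$ can raise weights by one, so it does not preserve the window. We remove the excess weight by a Hecke modification.

Let $A\in\WW_I(\CM)$. By Lemma \ref{lem:linear}.2, the pullback $p^*A$ to $P_+$ is filtered with cones $\ell^i\otimes q^*\pd_iA$, $i\in I$. The last step is a natural map
\be\label{eq:top}
p^*A\longrightarrow\ell^b\otimes q^*\pd_bA.
\ee
Multiply it by the universal quotient $S|_x[1]\to\ell$. By adjunction we obtain, on $\Sigma\times\CM$, a map
\be
u\colon S[1]\otimes A\longrightarrow p_*G,\qquad G\coloneqq\ell^{b+1}\otimes q^*\pd_bA.
\ee
Define $\wt\sD(A)=\fib(u)[-1]$.

\begin{Prop}\label{prop:lift}
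The complex $\wt\sD(A)$ lies in $\WW_I(\Sigma\times\CM)$, and its restriction to $\Sigma\times\CS$ is $S\otimes A|_\CS$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:hk}, $\wt\sD(A)$ is tautological and has the stated restriction. It remains to bound its weights. Fix $x\in\Sigma$ and an elementary point $\gamma$, given by $S=S_0\oplus\lambda\otimes\CO_y[-1]$. The fibre of $p_*G$ at $(x,\gamma)$ is $\RG(P,G)$, where $P=\PP(S|_x[1])$ is a derived scheme with a $\Gm$-action. Its fixed points are of two kinds.
\begin{itemize}
\item The quotient $\ell$ has weight $0$. Then $S'$ still contains the summand $\lambda\otimes\CO_y[-1]$ and is an elementary point of $\CM'$. By \eqref{eq:pdwindow}, $G$ has weights in $[a,b]$ there.
\item We have $x=y$, and the quotient is the projection to $\ell=\lambda$. Call this point $z$. Then $S'=S_0$ has trivial action, so $G$ has pure weight $b+1$ at $z$.
\end{itemize}
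If $x\neq y$, then $\Gm$ acts trivially on $S|_x$ and on $P$. The source and target of $u$ then both have weights in $I$, and we are done. From now on let $x=y$.

\medskip\noindent\emph{Step 1: passing to a projective space.} Write $S_0|_x[1]=V\oplus V'[1]$, with $\dim V=d$ and $\dim V'=d+r$. Then $S|_x[1]=(V\oplus\lambda)\oplus(V'\oplus\lambda)[1]$. Hence $P$ is the relative spectrum of $\Sym\bigl((V'\oplus\lambda)\otimes\ell^{-1}[1]\bigr)$ over $X=\PP(V\oplus\lambda)$. The pushforward $\bar G$ of $G$ to $X$ has a finite filtration with cones
\be
G|_X\otimes{\textstyle\bigwedge^j}\bigl((V'\oplus\lambda)\otimes\ell^{-1}\bigr)[j].
\ee
The fixed locus of $X$ consists of the hyperplane $X_0=\PP(V)$ and the point $z$. The exterior algebra has weights in $[0,1]$ along $X_0$ and in $[-d-r,0]$ at $z$. Since $b+1-r=a$, we find that
\be\label{eq:bounds}
\bar G|_{X_0}\text{ has weights in }[a,b+1],\qquad\bar G|_z\text{ has weights in }[a-d,b+1].
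\ee
The normal bundle of $X_0$ has weight $-1$, and its total space is $X\setminus z$. The tangent space at $z$ has dimension $d$ and weight $1$, and it is isomorphic to $X\setminus X_0$.

\medskip\noindent\emph{Step 2: the weights of $\RG(P,G)$.} We combine \eqref{eq:bounds} with Lemma \ref{lem:linear} and Theorem \ref{thm:loccoh}. Sections of $\bar G$ over $X\setminus z$ have weights $\geq a$. Its local cohomology at $z$ has weights $\geq(a-d)+d$. So $\RG(P,G)=\RG(X,\bar G)$ has weights $\geq a$.

The local cohomology along $X_0$ has weights $\leq b$. By the graded Nakayama lemma, sections over $X\setminus X_0$ have weights $\leq b+1$, and in weight $b+1$ they agree with the fibre at $z$. So $\RG(P,G)$ has weights in $[a,b+1]$, and its component of weight $b+1$ is that of $\bar G|_z$. At $z$ the generators $V'\otimes\ell^{-1}$ have negative weight and do not contribute to this component. Therefore restriction gives
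\be
\RG(P,G)_{b+1}\cong\RG(P_1,G),\qquad P_1\coloneqq\PP(\lambda\oplus\lambda[1])\subseteq P.
\ee

\medskip\noindent\emph{Step 3: cancellation of the top weight.} The source of $u$ also has weights in $[a,b+1]$, with top component $(\lambda\oplus\lambda[1])\otimes(A|_\gamma)_b$. The derived scheme $P_1$ has trivial action, and its only point is $z$. This point lies on the zero section of $P_+$, where \eqref{eq:top} is the projection to weight $b$. So \eqref{eq:top} identifies $G|_{P_1}$ with $\ell\otimes(A|_\gamma)_b$. In weight $b+1$, the map $u$ is therefore the product of $(A|_\gamma)_b$ with
\be
\lambda\oplus\lambda[1]\longrightarrow\RG(P_1,\ell).
\ee
This is an isomorphism, by Theorem \ref{thm:serre} with $\rho=0$ and $j=1$. Hence $\fib(u)$ has weights in $[a,b]$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
For $A_1,A_2\in\WW_I(\CM)$, the tautological complex $A_1^\vee\otimes A_2$ has weights $\geq1-r$ at elementary points. So restriction is fully faithful by Proposition \ref{prop:ff}. As $\WW_I(\CM)$ is idempotent complete, the essential image is thick. It contains the pullback of $\CC$, because $0\in I$.

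For $A\in\WW_I(\CM)$, the complex $\RG_\Sigma(\wt\sD(A)\otimes L)$ lies in $\WW_I(\CM)$ and restricts to $\RG_\Sigma(S\otimes L)\otimes A|_\CS$, by Proposition \ref{prop:lift}. Thus the image is stable under the Wilson operators, and it is all of $\Taut(\CS)$.
\end{proof}

\section{The duality functor and the Hecke operators}\label{sec:duality}

\subsection{The functor $\Phi$}

The dual of $\ell\otimes\CO_x$ is isomorphic to $\ell^{-1}\otimes\CO_x[-1]$. So the isomorphism \eqref{eq:sym} preserves elementary points up to inversion of $\Gm$, and it exchanges $\WW_J$ with $\WW_{-J}$. Applying Theorem \ref{thm:window} to the dual data, we see that $\WW_J(\CM)\to\Taut(\CQ)$ is an equivalence whenever $J$ consists of $s$ consecutive integers and contains $0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r\leq s$, define $\Phi$ as the composition
\be
\Taut(\CS)\xleftarrow{\ \sim\ }\WW_{[0,r-1]}(\CM)\subseteq\WW_{[0,s-1]}(\CM)\xrightarrow{\ \sim\ }\Taut(\CQ).
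\ee
It is fully faithful. Properties 1.\ and 3.\ hold because both arrows are restriction functors and windows are stable under base change. For $r=s$ the two windows coincide. For $r<s$ they differ: the complex $\RG_\Sigma(S)^{\otimes r}$ has weights in $[0,r]$ at each elementary point, and the weight $r$ occurs.
\end{proof}

\begin{Rem}
For $r=s$, each of the $r$ admissible intervals $I$ gives an equivalence $\Phi_I$. Its inverse is the functor $\Phi_{-I}$ attached to $W^\vee$. For odd $r$, the symmetric interval therefore gives a duality whose square is the identity.\hfill$\lozenge$
\end{Rem}

\subsection{Wilson and 't Hooft operators}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
Let $\wt A\in\WW_{[0,r-1]}(\CM)$ be the lift of $A$, so that $\Phi A=\wt A|_\CQ$. By Lemma \ref{lem:linear}, the pullbacks of $\wt A$ to $P_+$ and $P_-$ are filtered with cones $\ell^i\otimes q^*\pd_i\wt A$, for $0\leq i<r$. By Lemma \ref{lem:hk}.3, these filtrations restrict to $\Hk_\CQ$ and $\Hk_\CS$.

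Bott's formula on $\PP^{r-1}$ shows that $q_*\Omega_q^n[n]=\CO$, and that $\Omega^n(t)$ has no cohomology for $t\neq0$ with $n-r+1\leq t\leq n$. Hence each of the two formulas in \eqref{eq:Hj} kills the cones with $i\neq j$, and we get
\be
\sH_j^\CS(A)\cong(\pd_j\wt A)|_{\CS'},\qquad\sH_j^\CQ(\Phi A)\cong(\pd_j\wt A)|_{\CQ'}.
\ee
Since $\pd_j\wt A$ lies in the window by \eqref{eq:pdwindow}, this proves 1.

By Proposition \ref{prop:lift}, the lift of $S\otimes A$ to the window is $\wt\sD(\wt A)$. So $\Phi(S\otimes A)$ is its restriction to $\Sigma\times\CQ$. Over this open substack we have $P_+=\Hk_\CQ$ and $S[1]=\cone(W\to Q)$. By the case $j=r-1$ above, $p_*G$ restricts to $\sT(\Phi A)$. After a twist by $\ell^{1-r}$, the map \eqref{eq:top} has its target in the image of the fully faithful functor $q^*$, and the left adjoint of $q^*$ kills its fibre. It is therefore the unit of the adjunction. Thus $u$ restricts to the map defining \eqref{eq:D}, which proves 2.

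All these complexes are restrictions of tautological ones. Since $\Phi$ is essentially surjective, the functors $\sH_j^\CS$, $\sH_j^\CQ$, $\sT$ and $\sD$ preserve tautological complexes.
\end{proof}

\subsection{Eigenobjects and quivers}

\begin{proof}[Proof of Corollary \ref{cor:eigen}]
Transport the action of $\Taut(\CS)$ on itself through $\Phi$. By Theorem \ref{thm:hecke}.2 and base change to $x$, the bundle $S|_x$ acts by $\sD_x$.

For a point $\xi=(S_0\to W)$, let $\delta_\xi\in\Ind\Taut(\CS)$ represent the exact functor $A\mapsto(A|_\xi)^\vee$. It is nonzero, as one sees by taking $A=\CO$. We have
\be
\RHom(A,S|_x\otimes\delta_\xi)=\RHom(A\otimes S|_x^\vee,\delta_\xi)=(A|_\xi)^\vee\otimes S_0|_x,
\ee
so $S|_x\otimes\delta_\xi\cong S_0|_x\otimes\delta_\xi$. Take $\CE=\Phi(\delta_\xi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quiver}]
Let $B$ be the stack attached to the quiver with the vertex $i$ removed, and let $\CC$ be its category of tautological complexes. The stack $B$ is the linear stack of a complex of amplitude in $[0,1]$ over a smooth stack, so it is quasi-smooth. As in Section \ref{sec:stack}, $\CC$ is closed under duals, and $W=\bigoplus_{i\to j}S_j$ lies in $\CC_\Sigma$. This bundle has rank $2r_i$. Let $\Lambda$ be the prescribed determinant at $i$. The stacks before and after the reflection are then $\CS$ and $\CQ$ over $(B,\CC)$, and the two definitions of their tautological complexes agree. Theorem \ref{thm:main} gives the equivalence.
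\end{proof}

\appendix
\section{Notation}

\begin{itemize}
\item $\Sigma$ is the curve, $(B,\CC)$ is the base, $W$ is the flavour bundle of rank $r+s$, and $\Lambda$ is the determinant of $S$.
\item $\CM$ is the stack of triangles $S\to W\to Q$, with open substacks $\CS$ and $\CQ$. Their primed versions use $\Lambda(x)$, with $x$ varying in $\Sigma$.
\item $\VV(E)$ is the stack of sections of $E$, and $\PP(E)$ is the stack of its invertible quotients.
\item $K$ and $T$ are the cohomology sheaves of $S$ on the stratum $Z_{k,m}$, and $N$ is its normal complex.
\item $P_\pm$ are the Hecke correspondences of $\CM$, $\pd_i$ are the weight components of $\sigma^*$, and $\WW_I$ is the window.
\item $\sH_j$, $\sT$ and $\sD$ are the minuscule Hecke functors, the 't Hooft operator and the dual of the Wilson operator. The functor $\wt\sD$ is the common lift of $S\otimes-$ and $\sD$ to the window.
\end{itemize}

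\end{document}
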